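# Higher limits via Sylow averaging

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Many questions about the classifying space of a finite group $G$ at a prime $p$ come down to computing higher limits over a category of $G$-orbits with $p$-group isotropy. Grodal [Gr, Theorem 1.1] showed that these limits are the cohomology of a finite complex indexed by chains of $p$-subgroups. In this paper we give a short algebraic proof of his theorem. The main step is a single double complex, whose rows and columns are contracted by explicit formulas.

A *collection* is a conjugation-invariant set $\mathcal C$ of subgroups of $G$, ordered by inclusion. Let $\mathbf O_{\mathcal C}$ be the category of the orbits $G/P$, $P\in\mathcal C$, and the $G$-maps between them. A functor $F$ on $\mathbf O_{\mathcal C}^{\rm op}$ gives a $G$-local coefficient system $\mathcal F$ on the nerve $|\mathcal C|$, with value $F(P_0)=F(G/P_0)$ on a chain $P_0\le\dots\le P_m$. Its Bredon cohomology $H^*_G(|\mathcal C|;\mathcal F)$ is recalled in 2.1.

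Write $NP=N_G(P)$ and $WP=NP/P$. A $p$-subgroup $P$ is *$p$-radical* if $O_p(WP)=1$, and $\mathcal B_p^e(G)$ is the collection of all such subgroups. For a finite group $W$, let $\mathcal S_p(W)$ be the poset of nontrivial $p$-subgroups. The *Steinberg complex* $\mathrm{St}_*(W)$ is the reduced normalized chain complex of $|\mathcal S_p(W)|$ over $\mathbb Z_{(p)}$; it begins in degree $-1$.

**Theorem 1.1** (Grodal). *Suppose that a collection $\mathcal C$ of $p$-subgroups of $G$ contains every $p$-radical overgroup of each of its members. Let $F:\mathbf O_{\mathcal C}^{\rm op}\to\mathbb Z_{(p)}\text{-mod}$ be a functor.*

1. *There is an isomorphism, natural in $F$,*
$$\lim\nolimits^*_{\mathbf O_{\mathcal C}}F\cong H^*_G(|\mathcal C|;\mathcal F).$$
2. *If $\mathcal C'$ is a collection with $\mathcal C\cap\mathcal B_p^e(G)\subseteq\mathcal C'\subseteq\mathcal C$, then the restriction map $H^*_G(|\mathcal C|;\mathcal F)\to H^*_G(|\mathcal C'|;\mathcal F)$ is an isomorphism.*
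3. *If $F$ vanishes outside the conjugacy class of $P\in\mathcal C$, then*
$$\lim\nolimits^i_{\mathbf O_{\mathcal C}}F\cong H^{i-1}\big(\mathrm{Hom}_{WP}(\mathrm{St}_*(WP),F(P))\big).$$

The difficulty in part 1 is that the Bredon cochain complex is not exact in $F$, so its cohomology is not visibly a derived functor. We compare it with the Čech complex of $X=G/S$, where $S$ is a Sylow $p$-subgroup. The double complex is indexed by pairs consisting of a chain of $p$-subgroups and a tuple of points of $X$ fixed by the chain.

The chains fixing a given tuple form a cone, whose apex is the stabilizer of the tuple. The points fixed by a given chain span a simplex with a number of vertices prime to $p$, so its barycenter is defined over $\mathbb Z_{(p)}$. Apex and barycenter are both canonical, so they give equivariant contractions.

*Related work.* The proof in [Gr] expresses the higher limits as the Bredon cohomology of an infinite $G$-space and filters $F$ by functors concentrated on one conjugacy class. For each of these it compares Bredon with Borel cohomology, using a fixed-point criterion for equivariant equivalences and a transfer to a Sylow subgroup. Yalçın's recent extension to fusion systems [Y] follows the same plan. Jackowski and Słomińska [JS] and Symonds [Sy] study such comparisons within general theories of $G$-posets and of coefficient systems. In Theorem 3.1 below, the two contractions replace the filtration, Borel cohomology and all of the equivariant homotopy theory, and they apply directly to an arbitrary functor.

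As far as we know this argument is new, but its ingredients are not. The double complex is modeled on Weil's proof of the de Rham theorem [W], with an average in place of a partition of unity. The average is a form of transfer. Čech complexes of $G$-sets appear in Dress's induction theory [D], and the nerve of the cover by Sylow subgroups is a classical model for $|\mathcal S_p(G)|$. Lemma 2.5 is due to Quillen [Q]. The deletion of nonradical subgroups goes back to Bouc [B] and Thévenaz–Webb [TW] and is also used in [Gr]; here we carry it out on cochains.

*Organization of the paper.* Section 2 sets up the two cochain complexes and proves a lemma on posets. Section 3 compares the complexes for collections closed under all $p$-overgroups, and then deduces Theorem 1.1. The only results quoted without proof are textbook facts of homological algebra, the main three being stated in 2.2.

*Notation and conventions.* We put $R=\mathbb Z_{(p)}$. A *functor on $\mathcal C$* means a functor $\mathbf O_{\mathcal C}^{\rm op}\to R\text{-mod}$, and we abbreviate $\lim^*_{\mathbf O_{\mathcal C}}$ to $\lim^*_{\mathcal C}$. The conjugacy class of $P$ is $[P]$, and $\mathcal S_{>P}$ is the poset of $p$-subgroups of $G$ properly containing $P$. The reduced normalized chain complex of a poset over $R$ is denoted $\tilde C_*$. The operator $d_i$ omits the $i$th entry of a chain or tuple, counting from $0$.

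## 2. Preliminaries

**2.1. Equivariant cohomology.** Let $F$ be a functor on $\mathcal C$. For $Q\le P$ in $\mathcal C$, the projection $G/Q\to G/P$ induces a restriction map $F(P)\to F(Q)$, written $a\mapsto a|_Q$. For $g\in G$, the $G$-map $G/gPg^{-1}\to G/P$ sending the identity coset to $gP$ induces a conjugation map $F(P)\to F(gPg^{-1})$, written $a\mapsto ga$. Conjugation commutes with restriction, and $P$ acts trivially on $F(P)$.

Let $C^m_G(\mathcal C;F)$ be the module of functions $f$ on chains $\sigma=(P_0\le\dots\le P_m)$ in $\mathcal C$ such that $f(\sigma)\in F(P_0)$, $f(g\sigma)=gf(\sigma)$ for all $g\in G$, and $f(\sigma)=0$ if $\sigma$ has a repeated term. Put
$$(\delta f)(\sigma)=\sum_i(-1)^if(d_i\sigma)|_{P_0}.$$
This is the normalized Bredon cochain complex, and its cohomology is $H^*_G(|\mathcal C|;\mathcal F)$.

**2.2. Higher limits.** Recall that $\lim^*_{\mathcal C}F=\mathrm{Ext}^*(R,F)$, where $R$ denotes the constant functor. We use three further standard facts.

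(a) Suppose that the rows of a first quadrant double complex $D$ are augmented by a complex $A^*$, and that each sequence $0\to A^n\to D^{0,n}\to D^{1,n}\to\cdots$ is exact. Then $A^*\to\mathrm{Tot}\,D$ is a quasi-isomorphism. The same holds for columns [We, §2.7].

(b) Let $(T^i)_{i\ge0}$ be a cohomological $\delta$-functor on an abelian category with enough injectives. If $T^i$ vanishes on injectives for all $i>0$, then the $T^i$ are the right derived functors of $T^0$ [Gk, §2.2].

(c) If $\mathcal C\subseteq\mathcal U$ are collections, restriction of functors from $\mathcal U$ to $\mathcal C$ has a right adjoint $F\mapsto\tilde F$, the right Kan extension. Since $\mathbf O_{\mathcal C}$ is a full subcategory of $\mathbf O_{\mathcal U}$, the counit $\tilde F|_{\mathcal C}\to F$ is an isomorphism [M, X.3].

Now fix a Sylow $p$-subgroup $S$ and put $X=G/S$. The nontrivial orbits of a $p$-subgroup $P$ on $X$ have size divisible by $p$, so
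$$|X^P|\equiv|X|\not\equiv0\pmod p.\tag{1}$$
For $n\ge0$, the stabilizer $G_x$ of a tuple $x\in X^{n+1}$ is a $p$-group.

Let $\mathcal U$ be a collection of $p$-subgroups closed under $p$-overgroups, and let $F$ be a functor on $\mathcal U$. The *Čech complex* $\check C^*(F)$ consists in degree $n$ of the functions $f$ on $\{x\in X^{n+1}:G_x\in\mathcal U\}$ with $f(x)\in F(G_x)$ and $f(gx)=gf(x)$. Its differential is
$$(\partial f)(x)=\sum_j(-1)^jf(d_jx)|_{G_x}.$$

**Proposition 2.3.** *There is a natural isomorphism $H^*(\check C^*(F))\cong\lim^*_{\mathcal U}F$.*

*Proof.* Define functors $E_n$ on $\mathcal U$ by
$$E_n(P)=R[\mathrm{Map}_G(G/P,X^{n+1})]=R[(X^P)^{n+1}],$$
with boundary $\sum_j(-1)^jd_j$. Since $X^P$ is nonempty, $E_*$ is a resolution of the constant functor $R$.

Decompose $X^{n+1}$ into orbits. An orbit whose stabilizers are not in $\mathcal U$ contributes nothing to $E_n$, because $\mathcal U$ is closed under $p$-overgroups. Every other orbit contributes a representable functor. By Yoneda's lemma, $E_n$ is projective and $\mathrm{Hom}(E_*,F)=\check C^*(F)$. ∎

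**2.4. Posets of overgroups.** Let $u\le v$ be equivariant order-preserving self-maps of a poset with a group action. The prism operator
$$(Q_0,\dots,Q_b)\longmapsto\sum_i(-1)^i(uQ_0,\dots,uQ_i,vQ_i,\dots,vQ_b)$$
is an equivariant chain homotopy between the maps that $u$ and $v$ induce on $\tilde C_*$.

**Lemma 2.5** (cf. [Q, 2.4 and 6.1]). *For any $p$-subgroup $P$, the complex $\tilde C_*(\mathcal S_{>P})$ is $NP$-chain homotopy equivalent to $\mathrm{St}_*(WP)$. If $P$ is not $p$-radical, both complexes are $NP$-contractible.*

*Proof.* A proper subgroup of a finite $p$-group is properly contained in its normalizer. Hence $P<Q\cap NP\le Q$ for all $Q\in\mathcal S_{>P}$. So $Q\mapsto Q\cap NP$ is an $NP$-equivariant retraction, homotopic to the identity, onto the subposet $\{Q\in\mathcal S_{>P}:Q\le NP\}\cong\mathcal S_p(WP)$.

If $O=O_p(WP)\ne1$, the inequalities $Q\le QO\ge O$ show that the identity of $\mathcal S_p(WP)$ is equivariantly homotopic to the constant map at $O$. ∎

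## 3. Higher limits over orbit categories

We begin with the central case of Theorem 1.1.

**Theorem 3.1.** *Let $\mathcal U$ be a collection of $p$-subgroups closed under $p$-overgroups. For functors $F$ on $\mathcal U$ there is a natural isomorphism $\lim^*_{\mathcal U}F\cong H^*_G(|\mathcal U|;\mathcal F)$.*

*Proof.* For $m,n\ge0$ consider the pairs $(\sigma;x)$ with
$$\sigma=(P_0\le\dots\le P_m)\text{ a chain in }\mathcal U,\qquad x\in(X^{P_m})^{n+1}.$$
Let $D^{m,n}$ be the module of functions $f$ on these pairs such that $f(\sigma;x)\in F(P_0)$, $f(g\sigma;gx)=gf(\sigma;x)$, and $f(\sigma;x)=0$ if $\sigma$ has a repeated term. The commuting differentials
$$(\delta f)(\sigma;x)=\sum_i(-1)^if(d_i\sigma;x)|_{P_0},\qquad(\partial f)(\sigma;x)=\sum_j(-1)^jf(\sigma;d_jx)$$
make $D$ a double complex. Allowing either $\sigma$ or $x$ to be empty, the same formulas augment it by
$$D^{-1,*}=\check C^*(F)\qquad\text{and}\qquad D^{*,-1}=C^*_G(\mathcal U;F).$$
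By 2.2(a) and Proposition 2.3, it suffices to show that the augmented rows and columns are exact. We contract them by maps $h$ and $k$, which we take to be zero in degree $-1$.

*The rows.* Fix $n\ge0$. For $m\ge0$ define $h:D^{m,n}\to D^{m-1,n}$ by appending the stabilizer of the tuple to the chain:
$$(hf)(\sigma;x)=(-1)^mf(\sigma,G_x;x).$$
This makes sense because $G_x$ contains every term of $\sigma$ and belongs to $\mathcal U$. The function $hf$ is equivariant since $G_{gx}=gG_xg^{-1}$. For $f\in D^{m,n}$ with $m\ge-1$ we have
$$(h\delta f)(\sigma;x)=f(\sigma;x)-\sum_{i=0}^m(-1)^{m+i}f(d_i\sigma,G_x;x)|_{P_0}=(f-\delta hf)(\sigma;x).$$

*The columns.* Fix $m\ge0$. For $n\ge0$ define $k:D^{m,n}\to D^{m,n-1}$ by averaging over a new first entry of the tuple:
$$(kf)(\sigma;x)=\frac1{|X^{P_m}|}\sum_{y\in X^{P_m}}f(\sigma;y,x).$$
The denominator is a unit of $R$ by (1). The function $kf$ is equivariant since $gX^{P_m}=X^{gP_mg^{-1}}$. For $f\in D^{m,n}$ with $n\ge-1$, averaging the identity
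$$(\partial f)(\sigma;y,x)=f(\sigma;x)-\sum_{j=0}^n(-1)^jf(\sigma;y,d_jx)$$
over $y\in X^{P_m}$ gives $k\partial f=f-\partial kf$. ∎

*Remark 3.2.* The division in the formula for $k$ is the only point of the paper where the ground ring has to be $p$-local.

Parts 2 and 3 of Theorem 1.1 both come from a description of the cochains supported on chains through one conjugacy class.

**Proposition 3.3.** *Let $F$ be a functor on a collection $\mathcal D$ of $p$-subgroups, and let $P\in\mathcal D$ satisfy $\mathcal S_{>P}\subseteq\mathcal D$.*

1. *If $P$ is not $p$-radical, then restriction $C^*_G(\mathcal D;F)\to C^*_G(\mathcal D\setminus[P];F)$ is a quasi-isomorphism.*
2. *If $F$ vanishes outside $[P]$, then $H^i_G(|\mathcal D|;\mathcal F)\cong H^{i-1}\big(\mathrm{Hom}_{WP}(\mathrm{St}_*(WP),F(P))\big)$.*

*Proof.* The restriction map is onto, since cochains can be extended by zero. Let $K^*$ be its kernel. A strict chain has at most one term in $[P]$, so an element of $K^*$ is the same thing as an $NP$-equivariant function on the strict chains containing $P$. Such a chain splits into two independent pieces
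$$\alpha=(P_0<\dots<P_a=P),\qquad\beta=(Q_1<\dots<Q_b),$$
where $\beta$ is an arbitrary, possibly empty, strict chain in $\mathcal S_{>P}$.

Let $A^a$ be the $NP$-module of all functions assigning an element of $F(P_0)$ to each such $\alpha$. These modules form a complex $A^*$, whose differential is given by the formula of 2.1 without the term that omits $P$. Then
$$K^n=\bigoplus_{a+b=n}\mathrm{Hom}_{NP}\big(\tilde C_{b-1}(\mathcal S_{>P}),A^a\big).$$
In the coboundary of $K^*$, omitting $P$ contributes zero. Omitting the other terms of $\alpha$ gives the differential of $A^*$. Omitting the terms of $\beta$ gives $(-1)^{a+1}$ times the map induced by the boundary of $\tilde C_*(\mathcal S_{>P})$. Thus $K^*$ is the total complex of the displayed Hom double complex, and up to chain homotopy it depends only on $A^*$ and the $NP$-chain homotopy type of $\tilde C_*(\mathcal S_{>P})$.

If $P$ is not $p$-radical, $K^*$ is therefore contractible by Lemma 2.5. This proves 1.

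If $F$ vanishes outside $[P]$, then $K^*$ is all of $C^*_G(\mathcal D;F)$, and $A^*$ is $F(P)$ placed in degree $0$. Now 2 follows from Lemma 2.5. ∎

**Corollary 3.4.** *Let $\mathcal U$ and $F$ be as in Theorem 3.1, and let $\mathcal C$ be a collection with $\mathcal U\cap\mathcal B_p^e(G)\subseteq\mathcal C\subseteq\mathcal U$. Then restriction $H^*_G(|\mathcal U|;\mathcal F)\to H^*_G(|\mathcal C|;\mathcal F)$ is an isomorphism.*

*Proof.* Delete the classes in $\mathcal U\setminus\mathcal C$ one at a time, starting with the subgroups of smallest order. When $[P]$ is deleted, all of $\mathcal S_{>P}$ is still present, so Proposition 3.3(1) applies. ∎

*Proof of Theorem 1.1.* Let $\mathcal U$ be the collection of all $p$-subgroups that contain a member of $\mathcal C$. The hypothesis on $\mathcal C$ says that $\mathcal U\cap\mathcal B_p^e(G)=\mathcal C\cap\mathcal B_p^e(G)$, so Corollary 3.4 applies to both $\mathcal C$ and $\mathcal C'$. Applying it to the extension $\tilde F$ of 2.2(c) proves part 2.

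For part 1, Theorem 3.1 and Corollary 3.4 give a natural isomorphism
$$\lim\nolimits^*_{\mathcal U}M\cong H^*\big(C^*_G(\mathcal C;M|_{\mathcal C})\big)\tag{2}$$
for functors $M$ on $\mathcal U$. In particular $T^i(F):=\lim^i_{\mathcal U}\tilde F$ is naturally isomorphic to $H^i_G(|\mathcal C|;\mathcal F)$. It remains to identify $T^*$ with $\lim^*_{\mathcal C}$, which we do using 2.2(b).

By adjunction, $T^0(F)=\mathrm{Hom}(R,\tilde F)=\lim^0_{\mathcal C}F$. As the right adjoint of an exact functor, $F\mapsto\tilde F$ is left exact and preserves injectives. Hence $T^i$ vanishes on injectives for $i>0$. Finally, let $0\to F_1\to F_2\to F_3\to0$ be exact. The map $\tilde F_2/\tilde F_1\to\tilde F_3$ is an isomorphism on $\mathcal C$, so by (2) it induces an isomorphism on $\lim^*_{\mathcal U}$. The long exact sequence of $\lim^*_{\mathcal U}$ for $\tilde F_1\subseteq\tilde F_2$ therefore makes $T^*$ a $\delta$-functor. This proves part 1.

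For part 3, extend $F$ by zero to $\mathcal U$. The result is a functor, because a map between two orbits isomorphic to $G/P$ can factor only through orbits isomorphic to $G/P$. Part 1 and Corollary 3.4 give
$$\lim\nolimits^i_{\mathcal C}F\cong H^i_G(|\mathcal C|;\mathcal F)\cong H^i_G(|\mathcal U|;\mathcal F),$$
and Proposition 3.3(2), with $\mathcal D=\mathcal U$, gives the stated formula. ∎

*Remark 3.5.* The collection $\mathcal C'$ also satisfies the hypothesis of Theorem 1.1, so parts 1 and 2 give $\lim^*_{\mathcal C}F\cong\lim^*_{\mathcal C'}F$. This is the reduction to $p$-radical subgroups of Jackowski, McClure and Oliver [JMO]. Here it is a consequence of the proof and was not used in it.
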